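\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pmin}{\pen_{\min}}

\begin{document}

\title{The slope heuristics for general linear models in heteroscedastic regression, and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study penalized least-squares selection among linear models, with random design and heteroscedastic noise. Arlot and Massart conjectured that the mean empirical excess loss is a minimal penalty and that its double is optimal. This was known for bounded data and strongly localized bases. We prove it without any structure on the bases, for possibly unbounded noise, when the leverage of the models is at most $(1-\epsilon)n/\ln(\text{dimension}\times\text{number of models})$. With $1+\epsilon$ in place of $1-\epsilon$, the conjecture is false. For piecewise polynomials of any positive degree we also find the exact range: the critical expected number of observations per cell is $\frac12\ln n$. Dimensions up to $n$ are allowed when the oracle risk is $o(1/\ln n)$, and this condition is sharp too. We conclude with the optimality of a leave-one-out penalty.
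\end{abstract}

\section{Introduction}

A model selection procedure is called efficient when the loss of the estimator it selects is close to the smallest loss among the candidates. Since Akaike \cite{Aka} and Mallows \cite{Mal}, the usual route to efficiency has been to correct the empirical risk by a penalty. Li \cite{Li} and Andrews \cite{And} proved the asymptotic efficiency of such criteria for the loss at the design points, and Hansen \cite{Han} treated cross-validation for the integrated risk of series estimators. For a random design, Baraud \cite{Bar} obtained nonasymptotic oracle inequalities with a leading constant larger than one.

Birg\'e and Massart \cite{BM} asked how small a penalty can be. In a Gaussian framework, they found a level below which the procedure overfits, and they showed that twice this level is optimal. These two facts form the \emph{slope heuristics}. They are useful because the minimal level can be read from a jump in the selected dimension. Arlot \cite{Arl19} surveys the subject.

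With random design and heteroscedastic noise, Arlot and Massart \cite{AM} established the heuristics for histograms and conjectured that it holds for least-squares regression in general. Saumard \cite{S13}, relying on \cite{S12}, proved it for piecewise polynomials of dimension $O(n/(\ln n)^2)$. He assumed bounded data, a noise level bounded from below and a polynomially decreasing bias, and he obtained the leading constant $1+O((\ln n)^{-1/4})$. Navarro and Saumard \cite{NS} extended this work to strongly localized bases, which include compactly supported wavelets. To our knowledge theirs is the most general result so far. Without localization, for instance in the Fourier case, Saumard \cite{S17,S18} proved concentration of the excess loss on one model, for dimensions below $\sqrt n$.

Another line of work bounds the loss of least squares from above through matrix concentration; see Cohen et al.\ \cite{CDL}, Hsu et al.\ \cite{HKZ} and Belloni et al.\ \cite{BCCK}. There a model is described by its leverage, the largest squared sup-norm of its functions of unit quadratic norm. We borrow this point of view, together with the separate treatment of noise and approximation error. However, the slope heuristics needs two-sided estimates that are exact to first order, and near the boundary of its range the empirical Gram matrix is not close to its mean in operator norm. We therefore expand a weighted trace of its inverse, and control the terms by decoupling.

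In this paper, we prove the conjecture of Arlot and Massart for general linear models under an explicit leverage condition. We need no localized basis, no lower bound on the noise level and no decay of the bias, and the noise may be heavy-tailed. We then show that the conjecture fails as soon as the leverage condition is relaxed by a constant factor. For piecewise polynomials, we locate the exact threshold at which the heuristics breaks down. We also show that, under the bias assumptions of \cite{S13,NS}, models of any dimension up to $n$ may be included.

Section \ref{sec:frame} sets up the framework. Section \ref{sec:slope} contains the results on the slope heuristics and on its limits. A data-driven penalty is studied in Section \ref{sec:loo}. All proofs are in Section \ref{sec:proofs}.

\section{Statistical framework}\label{sec:frame}

\subsection{Penalized least-squares model selection}

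We observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\mathcal X\times\mathbb R$ with law $P$, where
\[
Y=s_*(X)+e,\qquad \E[e\mid X]=0,\qquad \E[e^2\mid X]=\sigma^2(X).
\]
We write $P^X$ for the law of $X$, $\|\cdot\|_2$ for the norm of $L_2(P^X)$, $P_n$ for the empirical measure and $Ks=(Y-s(X))^2$ for the least-squares contrast.

A model $M$ is a subspace of $L_2(P^X)$ of finite dimension $D_M\ge1$. Let $s_M$ be the projection of $s_*$ onto $M$, and let $s_n(M)$ be any minimizer of $P_nKs$ over $M$. The bias of the model and the excess loss of the estimator are
\[
B_M=\|s_M-s_*\|_2^2,\qquad \ell(M)=\|s_n(M)-s_*\|_2^2 .
\]
Given a finite collection $\Mn$ and a possibly data-dependent penalty, we select
\[
\Mh\in\arg\min_{M\in\Mn}\{P_nKs_n(M)+\pen(M)\}.
\]
The benchmark is $\ell_*=\min_{M\in\Mn}\ell(M)$, attained at an oracle model $M_*$.

\subsection{Linear models and their leverage}

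Let $\varphi=(\varphi_1,\dots,\varphi_{D_M})^\top$ be an orthonormal basis of $M$, and let $|\cdot|$ be the Euclidean norm. The following quantities do not depend on the basis:
\[
\Lambda_M=\big\||\varphi|^2\big\|_\infty,\qquad \lambda_M=\frac{\Lambda_M}{n},\qquad
v_M=\frac{\E[\sigma^2(X)|\varphi(X)|^2]}{n},\qquad R_M=B_M+v_M .
\]
We call $\Lambda_M$ the \emph{leverage} of $M$. It equals the supremum of $\|s\|_\infty^2/\|s\|_2^2$ over $M$, and $\Lambda_M\ge D_M$. For a homoscedastic noise, $v_M=\sigma^2D_M/n$.

Every model with a localized basis, and hence every model of \cite{S13,NS}, satisfies $\Lambda_M\le CD_M$ for a constant $C$. If the design density is bounded above and below, so do trigonometric polynomials with any set of frequencies, in any number of variables.

\section{The slope heuristics}\label{sec:slope}

\subsection{Underlying concepts}

Following \cite{AM,S13}, set
\[
p_1(M)=P(Ks_n(M)-Ks_M),\quad p_2(M)=P_n(Ks_M-Ks_n(M)),\quad \bar\delta(M)=(P_n-P)(Ks_M-Ks_*).
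\]
The model $\Mh$ minimizes $\crit(M)=P_n(Ks_n(M)-Ks_*)+\pen(M)$, and
\begin{equation}\label{eq:crit}
\ell(M)=B_M+p_1(M),\qquad \crit(M)=B_M-p_2(M)+\bar\delta(M)+\pen(M).
\end{equation}
The conjectured minimal penalty is
\[
\pmin(M)=\E[p_2(M)].
\]
Suppose that $p_1$, $p_2$ and $\pmin$ are all close to $v_M$, and that $\bar\delta$ is negligible. With $\pen=c\,\pmin$, the criterion is then close to $B_M+(c-1)v_M$. It rewards complexity if $c<1$, it is comparable to the loss if $c>1$, and it reproduces the loss if $c=2$. Our task is to decide when these approximations are valid.

\subsection{Assumptions and comments}

Fix $A>0$, $x\ge1$ and $\epsilon\in(0,1)$. The numbers $A$ and $x$, like $P$ and $\Mn$, may depend on $n$.

\medskip\noindent\textbf{Set of assumptions for linear models: (SAL)}
\begin{description}
\item[(An)] The noise satisfies one of the following conditions.
\begin{enumerate}
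\item[(a)] $e=\sigma(X)\zeta$, where $\zeta$ has conditional mean zero and variance one, and for some $k>0$ we have $\E[\exp(\zeta^2/k^2)\mid X]\le2$ and $k^2\sigma(X)\le A$ a.s. In this case set $\pi_n=0$.
\item[(b)] $\E[e^2\one_{|e|>A}\mid X]\le A^2/n$ a.s. In this case set $\pi_n=n\PP(|e|>A)$.
\end{enumerate}
\item[(Ab)] For every $M\in\Mn$, the number $A_M=\max(A,\|s_*-s_M\|_\infty)$ is finite.
\item[(Al)] For every $M\in\Mn$, $\ \Lambda_M\,(x+\ln D_M)\le(1-\epsilon)\,n$.
\end{description}
Errors will be measured by
\[
\rho_M=\frac{A_M^2x}{n},\qquad \Delta_M=\lambda_MR_M+\sqrt{\rho_MR_M}+\rho_M .
\]

The parameter $x$ should exceed $\ln\card(\Mn)$. For a collection of polynomial size with $\Lambda_M\le CD_M$, assumption (Al) thus permits dimensions of order $n/\ln n$.

Case (a) of (An) contains Gaussian noise, and case (b) contains bounded noise. Case (b) also covers heavy tails. If $\E[|e|^q\mid X]\le m^q$ for some $q>2$, then for any $\pi\in(0,1)$ it holds with $A=m(n/\pi)^{1/q}$ and $\pi_n\le\pi$.

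The remainder must involve $\|s_*-s_M\|_\infty$, even for bounded data. Indeed, let $s_*=1$ and $P^X(E)=1/n$, and let $e$ be a random sign outside $E$ and zero on $E$. Let $M$ be spanned by $1$ and $M'$ by $1+n^{1/4}\one_E$. Then $v_{M'}<v_M\le1/n$ and $B_{M'}\sim n^{-1/2}$. With probability tending to $\exp(-1)$ the sample misses $E$. The two empirical risks then agree, and the penalty $2v_M$ selects the much worse model $M'$.

\subsection{Statement of the theorems}\label{sec:thm}

\begin{theorem}\label{th:conc}
Assume \textbf{(SAL)}. There are a constant $L_\epsilon$, depending only on $\epsilon$, and an event $\Omega$ of probability at least $1-\pi_n-L_\epsilon\card(\Mn)\exp(-x)$ on which, for all $M\in\Mn$,
\begin{equation}\label{eq:conc}
|p_1(M)-v_M|+|p_2(M)-v_M|+|\pmin(M)-v_M|+|\bar\delta(M)|\le L_\epsilon\Delta_M .
\end{equation}
\end{theorem}

When $A_M$ is bounded, $x\asymp\ln n$ and $R_M\asymp v_M\asymp D_M/n$ with $D_M\ge\ln n$, the relative error is $D_M/n+(\ln n/D_M)^{1/2}$. The corresponding error for $p_1$ in \cite{S13} is $(D_M\ln n/n)^{1/4}+(\ln n/D_M)^{1/4}$.

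All three terms of $\Delta_M$ already appear for histograms with $D$ equiprobable cells, $s_*=0$ and standard Gaussian noise. If no cell is empty, $np_2$ is a $\chi^2_D$ variable, with deviations of order $\sqrt{Dx}+x$. Moreover, if $n_I$ are the cell counts and $\mu=n/D$, the conditional mean of $p_1$ exceeds $v_M$ by $D^{-1}\sum_I(n_I-\mu)^2/(\mu^2n_I)$, which is of order $\lambda_Mv_M$.

In the next two theorems, $\theta\in(0,1)$ and $\tau\ge0$ are any numbers such that
\begin{equation}\label{eq:theta}
L_\epsilon\Delta_M\le\theta R_M+\tau\qquad\text{for all }M\in\Mn .
\end{equation}
For any $u>0$, this inequality holds with $\theta=L_\epsilon\max_M\lambda_M+u$ and $\tau=(L_\epsilon+L_\epsilon^2/u)\max_M\rho_M$.

\begin{theorem}[Minimal penalty]\label{th:min}
Assume \textbf{(SAL)}. Suppose that $\pen\ge0$, and that $\pen(M_1)\le c\,\pmin(M_1)$ for some $M_1\in\Mn$ and $c\in[0,1)$. Then, on $\Omega$,
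\[
(1+\theta)\,v_{\Mh}\ge(1-c-\theta)\,v_{M_1}-2B_{M_1}-2\tau
\qquad\text{and}\qquad
\ell(\Mh)\ge(1-\theta)\,v_{\Mh}-\tau .
\]
\end{theorem}

So it is enough to underpenalize one large model of small bias. The selected model then has a variance term and a loss at least of the order of $v_{M_1}$, however small $\ell_*$ may be.

\begin{theorem}[Optimal penalty]\label{th:opt}
Assume \textbf{(SAL)}. The following statements hold on $\Omega$.
\begin{enumerate}
\item[(i)] Let $c>1$, $c_-=\min(1,c-1)$ and $c_+=\max(1,c-1)$. Suppose that $|\pen(M)-c\,\pmin(M)|\le\delta R_M+\tau$ for all $M$, where $\delta\ge0$ and $\gamma:=\delta+c\theta<c_-$. Then
\[
\ell(\Mh)\le C_*\big(\ell_*+(2c+4)\tau\big),\qquad C_*=\frac{1+\theta}{1-\theta}\cdot\frac{c_++\gamma}{c_--\gamma},
\]
and $R_{\Mh}\le C_*(\min_MR_M+(2c+4)\tau)$.
\item[(ii)] For each $C>0$ there are $\lambda_0,L>0$, depending only on $\epsilon$ and $C$, with the following property. If $\lambda_M\le\min(\lambda_0,CR_M)$ and $|\pen(M)-2\pmin(M)|\le C\Delta_M$ for all $M$, then, with $\rho=\max_M\rho_M$,
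\begin{equation}\label{eq:sharp}
\ell(\Mh)\le\ell_*+L\big(\ell_*^2+\sqrt{\rho\,\ell_*}+\rho\big).
\end{equation}
\end{enumerate}
\end{theorem}

For $c=2$, the constant $C_*$ tends to one as $\theta$ and $\delta$ tend to zero. Under the assumptions of \cite{S13}, part (i) replaces the term $(\ln n)^{-1/4}$ in the leading constant by $(\ln n)^{-2}$, with the same remainder $(\ln n)^3/n$. Part (ii) applies as well, with $\rho\asymp\ln n/n$. If $\ell_*\asymp n^{-a}$ with $0<a<1$, it shows that $\ell(\Mh)/\ell_*$ tends to one at a polynomial rate.

As a new example, take trigonometric polynomials of all degrees up to some $o(n/\ln n)$, a design density bounded above and below, any bounded $s_*$ and Gaussian noise of bounded variance. The Fourier partial sum $g\in M$ of $s_*$ satisfies $\|g\|_\infty=O(\ln n)$ and $\|g-s_M\|_2^2\le\|g-s_*\|_2^2=O(B_M)$. Hence $A_M^2=O((\ln n)^2+D_MB_M)$. For $x=3\ln n$, condition \eqref{eq:theta} holds with $\theta\to0$ and $\tau=(\ln n)^4/n$, so both parts of the heuristics are valid.

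Assumption (Al) is only needed for models that compete with the oracle.

\begin{theorem}[Dimensions up to $n$]\label{th:all}
Let $\alpha,C,A,\sigma_{\min}>0$ and $c\ge0$ be fixed. Suppose that $\card(\Mn)\le n^\alpha$, that $\sigma\ge\sigma_{\min}$, that the noise satisfies \textup{(An)(a)} or $|e|\le A$, and that for all $M\in\Mn$
\[
D_M\le n,\qquad\Lambda_M\le CD_M,\qquad\|s_*-s_M\|_\infty\le A .
\]
There is a constant $L$ such that, for large $n$, the following hold with probability at least $1-Ln^{-2}$.
\begin{enumerate}
\item[(i)] Let $c<1$, and let $M_1\in\Mn$ satisfy $D_{M_1}/\sqrt{n\ln n}\to\infty$ and $B_{M_1}=o(D_{M_1}/n)$. If $\pen\ge0$ and $\pen(M_1)\le c\,\pmin(M_1)$, then
\[
D_{\Mh}\ge D_{M_1}/L,\qquad \ell(\Mh)\ge\min(D_{M_1}/n,\,1/\ln n)/L .
\]
\item[(ii)] Let $c>1$ and suppose that $R_*:=\min_MR_M=o(1/\ln n)$. If $\pen=c\,\pmin$, then
\[
D_{\Mh}\le L(nR_*+\ln n),\qquad \ell(\Mh)\le L(\ell_*+\ln n/n).
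\]
If $c=2$, then \eqref{eq:sharp} holds with $\rho=\ln n/n$.
\end{enumerate}
\end{theorem}

The assumptions of \cite{S13} make $R_*$ polynomially small. The restriction $D_M=O(n/(\ln n)^2)$ is therefore unnecessary for the slope heuristics in that setting.

\subsection{The limits of the heuristics}\label{sec:lim}

We first show that the constant in (Al) is the best possible, for every polynomial size of the collection.

\begin{theorem}\label{th:counter}
Let $0<\epsilon<\alpha$. For each large $n$ there are a law $P$, with $s_*=1$ and $|e|=1/4$, and a collection of $\lfloor n^\alpha\rfloor$ models, with $s_M=0$ and $\Lambda_M=D_M$, having the following properties. For $x=\ln\card(\Mn)+\ln\ln n$,
\[
\Lambda_M(x+\ln D_M)\sim(1+\epsilon)n .
\]
Moreover, with probability tending to one, every penalty $c\,\pmin$ gives $\ell(\Mh)\ge\ell_*(\ln n)/L$, where $\ell_*\ge1$ and $L$ does not depend on $n$.
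\end{theorem}

Here $\max_M\Delta_M/R_M\to0$. So the conjecture fails for general linear models beyond (Al), even with bounded homoscedastic data and $D_M=o(n)$.

For piecewise polynomials, the heuristics survives further. We use the following setting, in which no constant depends on $n$.

\medskip\noindent\textbf{Set of assumptions for piecewise polynomials: (SAP)}

\noindent The design has a density on $[0,1]$ that is bounded above and away from zero. The function $s_*$ is bounded, $\sigma\ge\sigma_{\min}>0$, and the noise satisfies (An)(a) or $|e|\le A$. There are at most $n^\alpha$ models. Each consists of the piecewise polynomials of degree at most $r$, where $r\ge1$, on a partition into intervals. These intervals, called cells, have length at least a constant times $1/D_M$. On a cell with at most $r$ observations, $s_n(M)$ is the interpolating polynomial of lowest degree, and it is zero on an empty cell.

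\begin{theorem}\label{th:pp}
\begin{enumerate}
\item[(i)] Assume \textbf{(SAP)}, let $\kappa>1/2$, and suppose that every cell $I$ of every model satisfies
\begin{equation}\label{eq:cell}
nP^X(I)\ge\kappa\ln n .
\end{equation}
Set $x=(\alpha+2)\ln n$. With probability tending to one, \eqref{eq:conc} holds for all $M\in\Mn$, with a constant independent of $n$ in place of $L_\epsilon$. The conclusions of Theorems \ref{th:min} and \ref{th:opt} then hold. In particular, $\pen=2\pmin$ gives \eqref{eq:sharp} with $\rho=\ln n/n$.
\item[(ii)] Let $0<\kappa<1/2$ and $r\ge1$. There are a fixed law $P$ and collections satisfying \textbf{(SAP)} and \eqref{eq:cell} such that, for any fixed $c\ge0$ and $\pen=c\,\pmin$, with probability tending to one,
\[
\ell_*\le1\qquad\text{and}\qquad\ell(\Mh)\ge n^{1-2\kappa-o(1)} .
\]
\end{enumerate}
\end{theorem}

For a uniform design and regular partitions, the threshold is thus $2n/\ln n$ cells, whatever the degree $r\ge1$. This is twice the number at which empty cells appear. The failure comes from nearly coincident design points, whose effect on the variance of local polynomial fits was pointed out by Seifert and Gasser \cite{SG}.

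The example in (ii) has $R_*\asymp1/\ln n$ and meets the other hypotheses of Theorem \ref{th:all}(ii). Hence $o(1/\ln n)$ cannot be replaced there by $O(1/\ln n)$. We do not treat the critical cases $\epsilon=0$ and $\kappa=1/2$.

\section{Leave-one-out penalization}\label{sec:loo}

Under heteroscedastic noise the shape of $\pmin$ is unknown. It was estimated by resampling for histograms in \cite{Arl09}, by hold-out for piecewise polynomials in \cite{S13}, and by $V$-fold penalties in \cite{NS}. Splitting the sample would cost a constant factor in (Al), so we use the residuals instead.

Let $H$ be the orthogonal projector of $\mathbb R^n$ onto $\{(s(X_i))_{i\le n}:s\in M\}$, and let $\hat e_i=Y_i-s_n(M)(X_i)$. Define
\[
\pen_\omega(M)=\frac1n\sum_{i=1}^n\omega(H_{ii})\,\hat e_i^{\,2},
\qquad\text{where}\quad\omega(h)=(1-h)^{-2}-1\quad\text{or}\quad\omega(h)=2h .
\]
The first choice gives leave-one-out cross-validation, with an infinite penalty if some $H_{ii}=1$. The second is a heteroscedastic form of Mallows' penalty, close to that of Liu and Okui \cite{LO}.

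\begin{theorem}\label{th:loo}
There are $\lambda_1,L>0$, depending only on $\epsilon$, with the following property. If \textbf{(SAL)} holds and $\max_M\lambda_M\le\lambda_1$, then with probability at least $1-\pi_n-L\card(\Mn)\exp(-x)$, every $M\in\Mn$ satisfies \eqref{eq:conc} and
\[
|\pen_\omega(M)-2\pmin(M)|\le L\Delta_M .
\]
\end{theorem}

Theorem \ref{th:opt} therefore applies to these penalties, which require no knowledge of $P$.

\section{Proofs}\label{sec:proofs}

Section \ref{sec:gen} studies a single model, after removing the small eigenvalues of its Gram matrix. All the positive results are then deduced from this study. The letter $L$ denotes a constant that may change from line to line. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

\subsection{A more general setting}\label{sec:gen}

Assume (An) and (Ab). Fix a model and drop the index $M$, except in $A_M$. Note that $\sigma^2\le2A^2$; in case (a) this holds because Jensen's inequality gives $k\ge1$.

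Let $\Omega_0=\{\max_i|e_i|\le A\}$ in case (b), and let $\Omega_0$ be the sure event in case (a). Then $\PP(\Omega_0^c)\le\pi_n$. We say that a statement holds \emph{with high probability} if the probability that it fails while $\Omega_0$ occurs is at most $L\exp(-x)$.

Put $b=s_*-s_M$. In matrix expressions, $b$ and $e$ denote the vectors $(b(X_i))_i$ and $(e_i)_i$. Let $\Phi$ be the matrix with rows $\varphi(X_i)^\top$, and set
\[
\Sigma=\diag(\sigma^2(X_i)),\qquad G=\frac{\Phi^\top\Phi}{n},\qquad S=\frac{\Phi^\top\Sigma\Phi}{n},\qquad Z=\frac{\Phi^\top(b+e)}{n},\qquad V=nv=\E\tr S .
\]
By the normal equations, $s_n(M)-s_M=z^\top\varphi$ with $Gz=Z$. Hence
\begin{equation}\label{eq:normal}
p_1=|z|^2,\qquad p_2=z^\top Gz=|H(b+e)|^2/n .
\end{equation}

We shall use three known results.

\smallskip\noindent\textbf{(T1)} Let $W_1,\dots,W_n$ be i.i.d.\ centered vectors in a Euclidean space. Suppose that $n\E|W_1|^2\le w_0^2$, that $n\E\langle W_1,u\rangle^2\le w_1^2$ for all unit vectors $u$, and that $|W_1|\le w_2$. Then $|\sum_iW_i|\le L(w_0+w_1\sqrt x+w_2x)$ with probability at least $1-\exp(-x)$, where $L$ is numerical. This is Bousquet's inequality \cite{Bou}, applied to the unit ball.

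\smallskip\noindent\textbf{(T2)} For every real $t$, $\E\tr\exp(tG/\lambda)\le D\exp((\exp(t)-1)/\lambda)$; see Tropp \cite[Lemmas 3.4 and 5.8]{Tro}. For $\eta\in(0,1/2]$, let $\nu$ be the number of eigenvalues of $G$ below $\eta$. Taking $t=\ln\eta$ and $t=1$ gives
\begin{equation}\label{eq:chern}
\E\nu\le D\exp\Big(-\frac{1-\eta+\eta\ln\eta}{\lambda}\Big),\qquad
\PP\big(\|G\|>2+\lambda(x+\ln D)\big)\le\exp(-x).
\end{equation}

\smallskip\noindent\textbf{(T3)} Let $(X_j')$ be an independent copy of $(X_j)$, and let $g_{ij}$ be measurable functions with values in a Euclidean space. For a numerical constant $L$ and all $t>0$,
\[
\PP\Big(\Big|\sum_{i\ne j}g_{ij}(X_i,X_j)\Big|\ge t\Big)\le L\,\PP\Big(L\Big|\sum_{i\ne j}g_{ij}(X_i,X_j')\Big|\ge t\Big).
\]
This is due to de la Pe\~na and Montgomery-Smith \cite[Theorem 1]{PM}.

\smallskip
As a first application, since $Pb^4\le A_M^2B$, (T1) gives with high probability
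\begin{equation}\label{eq:bias}
|P_nb^2-B|\le L(\sqrt{\rho B}+\rho).
\end{equation}

\begin{lemma}\label{lem:noise}
Let the positive semidefinite matrix $Q$ and the vector $a\in\mathbb R^n$ be functions of the design. With high probability, and with numerical constants,
\[
|e^\top Qe-\tr(Q\Sigma)|\le L\Big(A\sqrt{\|Q\|\tr(Q\Sigma)\,x}+A^2\|Q\|x\Big),\qquad |a^\top e|\le LA|a|\sqrt x .
\]
\end{lemma}

\begin{proof}
We condition on the design and show that, with high probability,
\begin{equation}\label{eq:norm}
\Big||Q^{1/2}e|-\sqrt{\tr(Q\Sigma)}\Big|\le LA\sqrt{\|Q\|x}.
\end{equation}
The first claim follows by squaring, and the second by taking $Q=aa^\top$.

In case (a), Theorem 2.1 of \cite{RV} states that, for any matrix $N$, the probability that $|N\zeta|$ differs from $\|N\|_F$ by more than $t$ is at most $2\exp(-t^2/(Lk^4\|N\|^2))$. Apply it to $N=Q^{1/2}\Sigma^{1/2}$.

In case (b), let $m_i=\E[e_i\one_{|e_i|\le A}\mid X_i]$ and $e_i'=e_i\one_{|e_i|\le A}-m_i$. Since $e_i$ is centered, $|m_i|\le\E[e_i^2\one_{|e_i|>A}\mid X_i]/A\le A/n$. Thus $|e_i'|\le2A$, and the conditional covariance matrix $\Sigma'$ of $e'$ satisfies $0\le\Sigma_{ii}-\Sigma'_{ii}\le2A^2/n$.

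By Talagrand's inequality (see \cite[Chapter 7]{BLM}), a convex $1$-Lipschitz function of $e'$ differs from its median by more than $t$ with probability at most $4\exp(-t^2/(LA^2))$. If the function is nonnegative, its median is therefore within $LA$ of its $L_2$ norm. This proves \eqref{eq:norm} for $e'$ and $\Sigma'$. It remains to note that $0\le\tr(Q\Sigma)-\tr(Q\Sigma')\le2A^2\|Q\|$, and that $|e-e'|\le A$ on $\Omega_0$.
\end{proof}

In the rest of this subsection, we fix $\eta\in(0,1/2]$ and assume only that
\begin{equation}\label{eq:weak}
\lambda(x+\ln D)\le C_0
\end{equation}
for some $C_0$, possibly large. In particular $\lambda\le\lambda x\le C_0$. Constants depend only on $\eta$ and $C_0$. For $k=1,2$, let $f_k(t)=t^{-k}\one_{t\ge\eta}$ and
\[
T_k=\tr(f_k(G)S),\qquad q_k=Z^\top f_k(G)Z .
\]
If $\nu=0$, then $q_1=p_2$ and $q_2=p_1$. The next lemma is the main step.

\begin{lemma}\label{lem:trace}
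Under \eqref{eq:weak}, we have $|\E T_k-V|\le L\lambda V$ and, with high probability,
\[
|T_k-V|\le L\big(\lambda V+A\sqrt{Vx}+A^2x\big).
\]
\end{lemma}

\begin{proof}
Let $W=G-\Id$ and $t_j=\tr(W^jS)$ for $j=0,1,2$. For all $t\ge0$ we have $|f_k(t)-1+k(t-1)|\le L(t-1)^2$. This follows from Taylor's formula if $t\ge\eta$, and from $(t-1)^2\ge1/4$ otherwise. Since $S$ is positive semidefinite,
\begin{equation}\label{eq:taylor}
|T_k-t_0+kt_1|\le Lt_2 .
\end{equation}
Write $W=\sum_jU_j$ and $S=\sum_ia_ia_i^\top$, where
\[
U_j=\big(\varphi(X_j)\varphi(X_j)^\top-\Id\big)/n,\qquad a_i=\sigma(X_i)\varphi(X_i)/\sqrt n .
\]
The $U_j$ are independent and centered, with $\|U_j\|\le\lambda$ and $\|\E U_j^2\|\le\lambda/n$. Let $[y]_i$ be the $D\times n$ matrix whose $i$th column is $y$ and whose other columns vanish. Then
\begin{equation}\label{eq:double}
t_1=\sum_{i,j}a_i^\top U_ja_i,\qquad \sqrt{t_2}=\Big\|\sum_{i,j}[U_ja_i]_i\Big\|_F .
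\end{equation}
It follows that $|\E t_1|=|\sum_i\E\,a_i^\top U_ia_i|\le\lambda V$ and $\E t_2=\sum_{i,j}\E|U_ja_i|^2\le(\lambda^2+\lambda)V$. As $\E t_0=V$, \eqref{eq:taylor} gives the bound on the mean.

The variable $t_0$ is a sum of i.i.d.\ terms in $[0,2A^2\lambda]$, and $\|S\|\le2A^2\|G\|$. By (T1) and \eqref{eq:chern}, outside an event of probability $2\exp(-x)$,
\begin{equation}\label{eq:good}
|t_0-V|\le L(A\sqrt{Vx}+A^2x),\qquad t_0\le L(V+A^2x),\qquad\|S\|\le LA^2 .
\end{equation}
Now replace $U_j$ in \eqref{eq:double} by $U_j'$, built from $X_j'$. This defines
\[
t_1'=\sum_j\tr(U_j'S),\qquad\sqrt{t_2'}=\Big\|\sum_jU_j'S^{1/2}\Big\|_F .
\]
Condition on a design $(X_i)$ that satisfies \eqref{eq:good}. The variables $\varphi(X_j')^\top S\varphi(X_j')/n$ lie in $[0,\lambda\|S\|]$, and their sum has mean $t_0$. So, by (T1),
\[
|t_1'|\le L\big(\sqrt{\lambda\|S\|t_0x}+\lambda\|S\|x\big)\le L\big(A\sqrt{Vx}+A^2x\big)
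\]
with probability at least $1-\exp(-x)$.

For $t_2'$, we have $\|U_j'S^{1/2}\|_F\le2\lambda\|S\|^{1/2}$ and $n\E\|U_j'S^{1/2}\|_F^2\le\lambda t_0$. Moreover, if $\|N\|_F=1$,
\[
n\E\langle U_j'S^{1/2},N\rangle^2\le\frac1nP\big(\varphi^\top NS^{1/2}\varphi\big)^2\le\lambda P\big|NS^{1/2}\varphi\big|^2=\lambda\|NS^{1/2}\|_F^2\le\lambda\|S\| .
\]
Hence (T1) gives, with probability at least $1-\exp(-x)$,
\[
t_2'\le L\big(\lambda t_0+\lambda\|S\|x+\lambda^2\|S\|x^2\big)\le L(\lambda V+A^2x).
\]

The diagonal parts $i=j$ of the two sums in \eqref{eq:double} have norms at most $\lambda t_0$ and $\lambda\sqrt{t_0}$, whether they are formed with $U_j$ or with $U_j'$. So the decoupled off-diagonal parts are bounded by the deterministic quantities
\[
L\big(\lambda V+A\sqrt{Vx}+A^2x\big)\qquad\text{and}\qquad L\sqrt{\lambda V+A^2x},
\]
outside an event of probability $L\exp(-x)$. By (T3), the same is true of the original off-diagonal parts. Adding back the diagonals, we obtain these bounds for $|t_1|$ and $\sqrt{t_2}$. We conclude by \eqref{eq:taylor} and \eqref{eq:good}.
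\end{proof}

\begin{proposition}\label{prop}
Under \eqref{eq:weak}, we have $|\E q_1-v|\le L\lambda R$ and, with high probability,
\[
|q_1-v|+|q_2-v|+|\bar\delta|\le L\Delta .
\]
\end{proposition}

\begin{proof}
Let $Q_k=\Phi f_k(G)\Phi^\top/n$. Then $\|Q_k\|\le\sup_ttf_k(t)\le1/\eta$, $\tr(Q_k\Sigma)=T_k$ and
\begin{equation}\label{eq:split}
nq_k=e^\top Q_ke+2(Q_kb)^\top e+b^\top Q_kb .
\end{equation}
By Lemmas \ref{lem:noise} and \ref{lem:trace}, the first term is within $Ln\Delta$ of $V$ with high probability.

The third term is at most $n\eta^{-2}|P_n(b\varphi)|^2$. The vectors $b(X_i)\varphi(X_i)/n$ are centered, because $b$ is orthogonal to $M$. They satisfy the conditions of (T1) with $w_0^2=\lambda B$, $w_1^2=A_M^2/n$ and $w_2=A_M\sqrt\Lambda/n$. Since $w_2^2x^2=\rho\lambda x$, we get with high probability
\begin{equation}\label{eq:Zb}
|P_n(b\varphi)|^2\le L(\lambda B+\rho).
\end{equation}
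By Lemma \ref{lem:noise}, the middle term of \eqref{eq:split} is bounded in absolute value by $LA|Q_kb|\sqrt x\le L(A^2x+b^\top Q_kb)$. This proves the bound on $q_k$.

Next, $\bar\delta=(P_nb^2-B)+2b^\top e/n$. By \eqref{eq:bias} and Lemma \ref{lem:noise}, $|\bar\delta|\le L(\sqrt{\rho B}+\rho)$ with high probability.

Finally, \eqref{eq:split} gives $n\E q_1=\E T_1+\E[b^\top Q_1b]$. The bound on the mean follows from Lemma \ref{lem:trace} and $\E|P_n(b\varphi)|^2\le\lambda B$.
\end{proof}

\subsection{Proofs related to Section \ref{sec:thm}}

\begin{proof}[Proof of Theorem \ref{th:conc}]
Choose $\eta\in(0,1/2]$, depending only on $\epsilon$, such that $1-\eta+\eta\ln\eta\ge1-\epsilon/2$. By \eqref{eq:chern} and (Al),
\[
\PP(\nu\ge1)\le\E\nu\le\exp\Big(-x-\frac{\epsilon}{2\lambda}\Big)\le\min\Big(\exp(-x),\frac{2\lambda}{\epsilon}\Big).
\]
So $p_2=q_1$ and $p_1=q_2$ with high probability. Proposition \ref{prop}, with $C_0=1$, then controls $p_1$, $p_2$ and $\bar\delta$.

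For the mean, note that $H'=H-Q_1$ is an orthogonal projector of rank at most $\nu$, and that $p_2-q_1=|H'(b+e)|^2/n$. Therefore
\[
0\le\E[p_2-q_1]\le\frac{2A^2\E\nu}{n}+\E\big[\one_{\nu\ge1}P_nb^2\big]
\le2\rho+B\,\E\nu+\E|P_nb^2-B|\le2\rho+\frac{2\lambda B}{\epsilon}+\sqrt{\rho B}.
\]
Hence $|\pmin-v|\le L\Delta$. A union bound over $\Mn$ ends the proof; the event $\Omega_0^c$ is counted only once.
\end{proof}

The next two proofs follow the comparison scheme of \cite{AM,S13}. They use nothing but \eqref{eq:conc}.

\begin{proof}[Proof of Theorem \ref{th:min}]
By \eqref{eq:crit}, \eqref{eq:conc} and \eqref{eq:theta},
\[
-(1+\theta)v_{\Mh}-\tau\le\crit(\Mh)\le\crit(M_1)\le(1+\theta)B_{M_1}-(1-c-\theta)v_{M_1}+\tau .
\]
This gives the first inequality. The second follows from $|\ell(M)-R_M|\le\theta R_M+\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
(i) For all $M$ we have $|\crit(M)-B_M-(c-1)v_M|\le\gamma R_M+(c+1)\tau$. Since $\crit(\Mh)\le\crit(M)$,
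\[
(c_--\gamma)R_{\Mh}\le(c_++\gamma)R_M+2(c+1)\tau .
\]
This yields the bound on $R_{\Mh}$. For the loss, take $M=M_*$ and use
\begin{equation}\label{eq:lR}
\ell(\Mh)\le(1+\theta)R_{\Mh}+\tau,\qquad R_{M_*}\le(\ell_*+\tau)/(1-\theta).
\end{equation}

(ii) If $\lambda_0\le1$ is small enough, then $(L_\epsilon+C)\Delta_M\le R_M/8+\tau$ with $\tau=L\rho$. Part (i) with $c=2$ and $\theta=\delta=1/8$, together with \eqref{eq:lR}, shows that $R_M\le L(\ell_*+\rho)$ for $M\in\{\Mh,M_*\}$. For these two models, $\lambda_MR_M\le\min(CR_M^2,R_M)\le L(\ell_*^2+\rho)$, and so
\[
\Delta_M\le L\big(\ell_*^2+\sqrt{\rho\ell_*}+\rho\big).
\]
By \eqref{eq:crit} and \eqref{eq:conc}, $|\crit(M)-\ell(M)|\le L\Delta_M$ for all $M$. Hence $\ell(\Mh)\le\ell_*+L(\Delta_{\Mh}+\Delta_{M_*})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Take $x=(\alpha+2)\ln n$ and $\xi_n=\sqrt{\ln n/n}$. We first establish rough estimates that hold in every dimension. For a model $M$, let $T=\tr(H\Sigma)$ and $m_M=\E T/n$. By \eqref{eq:normal},
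\begin{equation}\label{eq:pmin}
m_M\le\pmin(M)\le m_M+B_M .
\end{equation}
We have $\sigma_{\min}^2\rank G\le T\le2A^2D_M$. Also, by the Cauchy--Schwarz inequality,
\[
D_M^2=(\E\tr G)^2\le\E[\rank G]\;\E[\tr G^2]\le\E[\rank G]\,(1+\lambda_M)D_M .
\]
Since $\lambda_M\le C$, it follows that $m_M\asymp D_M/n$.

The entry $H_{jj}$ is the supremum of $s(X_j)^2/\sum_is(X_i)^2$ over $s\in M$, with $0/0=0$. So deleting observation $i$ cannot decrease the other diagonal entries. Their total increase is at most $H_{ii}\le1$, because the rank does not increase. Thus a deletion changes $T$ by at most $2A^2$, and a replacement by at most $4A^2$. The bounded differences inequality \cite[Chapter 6]{BLM} gives $\PP(|T-\E T|>t)\le2\exp(-t^2/(8nA^4))$. With Lemma \ref{lem:noise}, we obtain with high probability
\[
\big||He|^2/n-m_M\big|\le L\xi_n .
\]

Put $u=(\Id-H)b$. Then $nP_n(Ks_n(M)-Ks_*)=|u|^2+2u^\top e-|He|^2$. With high probability, $2|u^\top e|\le|u|^2+Lx$ by Lemma \ref{lem:noise}, and $|u|^2\le|b|^2\le2nB_M+Lx$ by \eqref{eq:bias}. Hence
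\begin{equation}\label{eq:rough}
-m_M-L\xi_n\le\crit(M)-\pen(M)\le4B_M-m_M+L\xi_n .
\end{equation}
In the same way, $np_2=|Hb|^2+2(Hb)^\top e+|He|^2\ge|He|^2-Lx$. Since $p_2\le\|G\|p_1$ by \eqref{eq:normal}, inequality \eqref{eq:chern} gives
\begin{equation}\label{eq:lower}
\ell(M)\ge\frac{m_M-L\xi_n}{L(1+D_M\ln n/n)} .
\end{equation}
Both \eqref{eq:rough} and \eqref{eq:lower} hold for all $M$ with probability at least $1-Ln^{-2}$.

(i) By \eqref{eq:pmin} and \eqref{eq:rough},
\[
-m_{\Mh}-L\xi_n\le\crit(\Mh)\le\crit(M_1)\le5B_{M_1}-(1-c)m_{M_1}+L\xi_n .
\]
So $m_{\Mh}\ge(1-c-o(1))m_{M_1}$. This gives the bound on $D_{\Mh}$, and \eqref{eq:lower} gives the bound on the loss.

(ii) Call $M$ small if $D_M\le n/(2C(\alpha+3)\ln n)$. The small models satisfy (Al) with $\epsilon=1/2$. As $R_M\ge\sigma_{\min}^2D_M/n$, a minimizer $M_0$ of $R_M$ is small for large $n$. By Theorem \ref{th:conc}, $\crit(M_0)$ and $\ell(M_0)$ are $o(1/\ln n)$.

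For every model that is not small, \eqref{eq:pmin}--\eqref{eq:lower} show that $\crit(M)$ and $\ell(M)$ are at least $1/(L\ln n)$. Hence $\Mh$ and $M_*$ are small. We conclude by applying Theorem \ref{th:opt} to the small models, for which $\max_M\lambda_M\to0$, $\lambda_M\le CR_M/\sigma_{\min}^2$ and $\rho_M\le L\ln n/n$.
\end{proof}

\subsection{Proofs related to Section \ref{sec:lim}}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $J=\lfloor n^\alpha\rfloor$, $\beta=(1+\alpha)/(1+\epsilon)$ and $N=\lfloor n/(\beta\ln n)\rfloor$. Note that $1<\beta<1+\alpha$. Take $X$ uniform on $\{1,\dots,N\}^J$ and $Y=1\pm1/4$, with an independent fair sign. For $j\le J$, let $M_j$ be the space of centered functions of the $j$th coordinate.

Then $s_{M_j}=0$, $B_{M_j}=1$ and $\Lambda_{M_j}=D_{M_j}=N-1$, which gives the stated equivalence. By symmetry $\pmin$ is constant on the collection, so $\Mh$ minimizes the empirical risk.

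A given coordinate of the sample misses a given value with probability $p=(1-1/N)^n=n^{-\beta+o(1)}$. It misses two given values with probability at most $p^2$. It therefore misses some value with probability at least $Np-(Np)^2/2=n^{1-\beta+o(1)}$. The coordinates are independent and $\alpha+1-\beta>0$. So, with probability tending to one, some coordinate $j$ misses some value.

In that case $M_j$ contains a function equal to $1$ at all design points, whose empirical risk is $1/16$. Thus $\hat s=s_n(\Mh)$ satisfies $P_n(Y-\hat s)^2\le1/16$, and
\[
\tfrac12\le P_nY-\tfrac14\le P_n\hat s\le\|\hat s\|_2\,|P_n\varphi|,
\]
where $\varphi$ is an orthonormal basis of $\Mh$. Apply \eqref{eq:Zb} with $b=1$ to each model. With probability tending to one, $|P_n\varphi|^2\le L/\ln n$ for all of them. Hence $\ell(\Mh)=1+\|\hat s\|_2^2\ge(\ln n)/L$.

Finally, since $\beta>1$, Theorem \ref{th:conc} applies to the single model $M_1$ with $\ln\ln n$ in place of $x$. It shows that $\ell(M_1)\to1$ in probability, and $1\le\ell_*\le\ell(M_1)$.
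\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pp}(i)]
Constants may depend on $\kappa$ and on those in \textbf{(SAP)}.

\smallskip\noindent\emph{Step 1: reduction to short bad cells.} By equivalence of norms, every polynomial $g$ of degree at most $r$ satisfies $\sup_Ig^2\le LP(g^2\one_I)/P^X(I)$ on every interval $I$. Hence $A_M\le L$ and
\[
\Lambda_M\asymp\max_I1/P^X(I)\asymp D_M .
\]
So \eqref{eq:weak} holds with a fixed $C_0$, and Proposition \ref{prop} applies for any fixed $\eta\in(0,1/2]$. Since $\sigma\ge\sigma_{\min}$, we also have
\begin{equation}\label{eq:lam2}
\lambda_M\le LR_M,\qquad\lambda_M^2\le L\Delta_M .
\end{equation}

Choose the basis cell by cell. Then $G$ is block diagonal, and $p_1,p_2,q_1,q_2$ are sums over cells. Call a cell \emph{bad} if its block has an eigenvalue below $\eta$. Only bad cells contribute to $p_1-q_2$ and $p_2-q_1$. The contribution of a cell $I$ to each of $p_2$, $q_1$ and $\eta q_2$ is at most $P_n((b+e)^2\one_I)$. Inequality \eqref{eq:chern}, applied to one cell, gives
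\begin{equation}\label{eq:bad}
\PP(I\text{ is bad})\le(r+1)\exp(-nP^X(I)/L),
\end{equation}
with $L$ independent of $\eta\le1/2$. By the Cauchy--Schwarz inequality, \eqref{eq:bad} and $nP^X(I)\ge1/\lambda_M$,
\[
0\le\E[p_2-q_1]\le L\sum_I\E\big[P_n(\one_I)\one_{I\text{ bad}}\big]
\le L\sum_IP^X(I)\,\PP(I\text{ is bad})^{1/2}\le L\lambda_M^2 .
\]
In view of \eqref{eq:lam2}, this settles the term $\pmin$ in \eqref{eq:conc}.

There are at most $n^{\alpha+1}$ cells in all. By \eqref{eq:bad} there is a constant $C_1$, independent of $\eta$, such that with probability tending to one every bad cell satisfies $P^X(I)\le C_1\ln n/n$. Call such cells \emph{short}. A model with a short cell has $\Delta_M\ge1/(L(\ln n)^2)$, by \eqref{eq:lam2}. It therefore suffices to choose $\eta$ so that the short bad cells contribute at most a negative power of $n$ to $p_1,p_2,q_1,q_2$, simultaneously for all models.

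\smallskip\noindent\emph{Step 2: locating the bad cells.} Fix an integer $J$ such that $\kappa_1:=\kappa(J-1-2r)/J>1/2$. Divide $[0,1]$ into $\lceil Jn/(\kappa\ln n)\rceil$ intervals of equal $P^X$-mass, called bins. A \emph{window} is a union of $J-1$ consecutive bins. By \eqref{eq:cell}, every cell contains a window. For a small $\chi>0$, call a window \emph{sparse} if at most $2r$ of its bins contain more than $\chi\ln n$ observations.

In a sparse window, some union of $J-1-2r$ bins contains at most $J\chi\ln n$ observations. The count in such a union is binomial with mean $(\kappa_1+o(1))\ln n$. A binomial variable of mean $\mu$ is at most $t<\mu$ with probability at most $\exp(-\mu+t+t\ln(\mu/t))$. We can thus fix $\chi>0$ and $\kappa'\in(1/2,1)$ such that, for large $n$,
\begin{equation}\label{eq:sparse}
\PP(w\text{ is sparse})\le n^{-\kappa'}
\end{equation}
for every window $w$, even if up to $r+1$ prescribed observations are deleted.

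Suppose that a short cell $I$ contains a window that is not sparse. Then it contains $r+1$ pairwise nonadjacent bins, each with more than $\chi\ln n$ observations. Points $y_0,\dots,y_r$ taken from these bins, one from each, are separated by a fixed fraction of the length of $I$. Lagrange's formula gives $\sup_Ig^2\le L\sum_jg(y_j)^2$ for every polynomial $g$ of degree at most $r$. Summing over $\lceil\chi\ln n\rceil$ disjoint tuples of observations, we get
\[
P(g^2\one_I)\le\frac{C_1\ln n}{n}\sup_Ig^2\le C_2P_n(g^2\one_I)
\]
for a constant $C_2$. We now fix $\eta=\min(1/2,1/C_2)$. With this choice, every short bad cell contains a sparse window.

\smallskip\noindent\emph{Step 3: the cost of the bad cells.} For each window $w$, choose an interval $w^+\supset w$ of length at most $L\ln n/n$ that contains all short cells containing $w$. Let $F_w$ be the maximum of $1$ and of the products
\[
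\prod_{j=1}^k\big(n|X_{i_0}-X_{i_j}|\big)^{-2},
\]
over $1\le k\le r$ and distinct indices $i_0,\dots,i_k$ of observations in $w^+$. With probability tending to one, $\max_i|e_i|\le\ln n$ and each $w^+$ contains at most $(\ln n)^2$ observations. We work on this event.

Let $I$ be a short cell that contains $w$ and $n_I$ observations. Then $P_n((b+e)^2\one_I)\le n^{-1+o(1)}$. The vector of fitted values on $I$ is an orthogonal projection of the vector of responses, so its entries are at most $n^{o(1)}$ in absolute value. On $I$, the estimator is the Lagrange interpolant of its values at any $\min(n_I,r+1)$ of the design points; for $n_I\le r$ this is our convention. Hence $\sup_Is_n(M)^2\le n^{o(1)}F_w$. The contribution of $I$ to each of $p_1,p_2,q_1,q_2$ is thus at most $n^{-1+o(1)}F_w$.

Disjoint cells contain different windows. So, for every model, the short bad cells contribute at most $n^{-1+o(1)}\,\Xi$ in total, where
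\[
\Xi=\sum_wF_w\one_{w\text{ sparse}}
\]
does not depend on the model.

Fix $\beta\in(1-\kappa',1/2)$. Since $2\beta<1$, for all $y\in w^+$,
\[
\int_{w^+}(n|y-y'|)^{-2\beta}\,dP^X(y')\le L\ln n/n .
\]
A sparse window remains sparse when the observations $i_0,\dots,i_k$ are deleted, and the latter event is independent of these observations. Bounding the maximum in $F_w$ by a sum and using \eqref{eq:sparse}, we obtain
\[
\E\big[F_w^\beta\one_{w\text{ sparse}}\big]\le n^{-\kappa'}\Big(1+\sum_{k=1}^rn^{k+1}(L\ln n/n)^{k+1}\Big)=n^{-\kappa'+o(1)} .
\]
There are at most $n$ windows and $t\mapsto t^\beta$ is subadditive, so $\E\,\Xi^\beta\le n^{1-\kappa'+o(1)}$. Choose $a>0$ with $\beta(1-a)>1-\kappa'$. By Markov's inequality, $\Xi\le n^{1-a}$ with probability tending to one. The short bad cells then contribute at most $n^{-a+o(1)}$, which proves \eqref{eq:conc}. Theorem \ref{th:opt}(ii) applies because of \eqref{eq:lam2} and $\max_M\lambda_M\to0$.
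\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pp}(ii)]
Take $X$ uniform on $[0,1]$, $s_*(y)=y^{r+1}$ and $e$ an independent fair sign. Let $M_0$ be the model with one cell, and $M_1$ the model with $N=\lfloor n/(\kappa\ln n)\rfloor$ equal cells. Put $\Mn=\{M_0,M_1\}$. Then $B_{M_1}=O(N^{-2})$ and $R_*\asymp1/\ln n$.

Both $\crit(M_0)$ and $\ell(M_0)$ converge in probability to $B_{M_0}\in(0,1)$. On the other hand, by \eqref{eq:normal},
\[
\crit(M_1)\le P_n(Ks_{M_1}-Ks_*)+c\,(D_{M_1}/n+B_{M_1}),
\]
and the right-hand side tends to zero in probability. So $\Mh=M_1$ with probability tending to one.

The number of cells with exactly $r+1$ observations has mean
\[
N\binom{n}{r+1}N^{-r-1}(1-1/N)^{n-r-1}=n^{1-\kappa+o(1)} .
\]
By the multinomial formula, the probability that two given cells both have this property is at most $(1-1/N)^{-2r-2}=1+o(1)$ times the product of the two probabilities. By Chebyshev's inequality, there are $n^{1-\kappa+o(1)}$ such cells with probability tending to one.

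Fix $a\in(0,1-\kappa)$, put $h=n^{-(1-\kappa)+a}$, and condition on the cell of each observation. In each of the above cells, independently and with probability at least $h/2$, the first two observations are within $h/N$ of each other and have opposite noise signs. With probability tending to one, this happens in some cell $I$.

On $I$ the estimator is a polynomial $g$ that interpolates the data. Its values at these two points differ by at least $1$, so $\sup_I|g'|\ge N/h$. Equivalence of norms gives $\int_Ig^2\ge1/(LNh^2)\ge n^{1-2\kappa-2a}/L$. Since $\|s_*\|_2\le1$ and $a$ is arbitrarily small, the result follows.
\end{proof}

\subsection{Proofs related to Section \ref{sec:loo}}

\begin{proof}[Proof of Theorem \ref{th:loo}]
Fix a model, take $\eta$ as in the proof of Theorem \ref{th:conc}, and let $\lambda_1=\eta/2$. With high probability $\nu=0$. In that case $H_{ii}\le\lambda/\eta\le1/2$ and $\tr(H\Sigma)=T_1$. For $h\le1/2$ we have $|\omega(h)-2h|\le Lh^2$. So the matrix $Q=\diag(\omega(H_{ii}))$ satisfies
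\[
\|Q\|\le L\lambda,\qquad|\tr(Q\Sigma)-2T_1|\le L\lambda T_1,\qquad\tr(QHQ\Sigma)\le L\lambda^2T_1 .
\]
With $u=(\Id-H)b$, the residual vector is $\hat e=e+u-He$. Hence
\[
n\pen_\omega=e^\top Qe+2(Qu)^\top e-2(HQe)^\top He+(u-He)^\top Q(u-He).
\]
By Lemmas \ref{lem:noise} and \ref{lem:trace}, the first term is within $Ln\Delta$ of $2V$ with high probability. Put $\Gamma=n(R+\rho)$. The same lemmas and \eqref{eq:bias} give, with high probability,
\[
|u|^2+|He|^2\le L\Gamma,\qquad|HQe|^2\le L\lambda^2\Gamma,\qquad|(Qu)^\top e|\le L\lambda\Gamma .
\]
The other three terms are therefore at most $L\lambda\Gamma\le Ln\Delta$ in absolute value. Thus $|\pen_\omega-2v|\le L\Delta$. We conclude with Theorem \ref{th:conc} and a union bound on $\Omega_0$.
\end{proof}

\end{document}
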